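\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Definition,style=definition,sibling=theorem]{definition}
\declaretheorem[name=Problem,style=definition]{problem}
\declaretheorem[name=Algorithm,style=definition]{algo}
\declaretheorem[name=Invariant]{invariant}

\newcommand{\eps}{\varepsilon}
\newcommand{\avg}{\operatorname{avg}}

\title{Approximating Local Density with One-Bit Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Local density refines the maximum subgraph density of a graph by giving every
vertex $v$ its own value $\rho^*(v)$. Christiansen, van der Hoog and Rotenberg
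proved that in CONGEST one can compute a fractional orientation in which every
out-degree is within a factor $1+\eps$ of the local density. Their algorithm
repeatedly computes blocking flows, and its deterministic version takes
$\operatorname{poly}(\eps^{-1},\log n)\cdot 2^{O(\sqrt{\log n})}$ rounds.

We give a short proof of a stronger theorem. Every vertex keeps one number,
moves it up or down in each round, and tells its neighbours which way it went.
After $O(\eps^{-3}\log^2 n)$ rounds these numbers describe the desired
orientation. The algorithm is deterministic and has no subroutines. Its analysis
uses only the definition of local density and Jensen's inequality.
\end{abstract}

\section{Introduction}

The maximum subgraph density is a standard measure of how sparse a graph is. It
is determined by the densest region, and says little about the remainder. It is
also awkward to compute in a network, since that region may be far away from
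most vertices. The \emph{local density} $\rho^*(v)$, as defined by Danisch, Chan
and Sozio~\cite{DCS}, measures density at each vertex separately.

\subsection{Local density and results}

The main theorem of Christiansen, van der Hoog and
Rotenberg~\cite[Sections 3.D and 7]{CHR} concerns unit-weight graphs in CONGEST.
It states that a fractional orientation in which the out-degree of each $v$ is a
$(1+\eps)$-approximation of $\rho^*(v)$ can be computed in
\begin{equation}\label{eq:old}
O\big(\eps^{-3}\log^4 n\cdot(\eps^{-2}\log^2 n
   +\mathrm{Blocking}(\eps^{-2}\log^2 n,\,n))\big)
\end{equation}
rounds. Here $\mathrm{Blocking}(k,n)$ is the number of rounds needed for a
blocking flow in a DAG with $k$ layers and $n$ nodes. We reprove this theorem
with a smaller bound (Table~\ref{tab:results}). Parts A and B below form the
whole proof.

\subparagraph{A: Conceptual results for local density.}
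Give each vertex $u$ a \emph{height} $h(u)$, and divide each edge between its
endpoints in proportion to $2^{-h}$. Suppose that every out-degree is close to
the \emph{target} $2^{\alpha h(u)}$, for a suitably small $\alpha$. We show that
every out-degree is then close to the local density.

\subparagraph{B: Results in CONGEST.}
To find such heights, each vertex steps up if its out-degree exceeds its target,
and steps down otherwise. All steps have the same size, so a rising vertex loses
no ground to any neighbour. Its out-degree therefore cannot grow, while its
target does. The reverse holds for a falling vertex. Hence every vertex far from
its target makes progress in every round, whichever way its neighbours move.

\subparagraph{C: Further consequences.}
Halving the step size from time to time gives a faster algorithm. A different
choice of parameters gives the approximately fair orientations of~\cite{CHR}.

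\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Model & Rounds & Source\\ \hline
LOCAL (values only) & $O(\eps^{-2}\log^2 n)$ & \cite{CHR}\\
CONGEST, randomised & $\tilde O(\eps^{-11}\log^{12}n)$ & \cite{CHR}\\
CONGEST & $\tilde O(\eps^{-15}\log^{16}n\cdot 2^{O(\sqrt{\log n})})$
  & \cite{CHR}\\ \hline
CONGEST, one-bit messages & $O(\eps^{-3}\log^2 n)$ & Theorem~\ref{thm:main}\\
CONGEST, one-bit messages & $O(\eps^{-2}\log n\cdot\log(2\eps^{-1}\log n))$
  & Corollary~\ref{cor:fast}
\end{tabular}
\caption{Rounds to $(1+\eps)$-approximate all local densities. Only the second
row uses randomness.}
\label{tab:results}
\end{table}

\section{Preliminaries and related work}

Throughout, $G=(V,E)$ is a simple unit-weight graph on at most $n$ vertices,
with $n\ge2$. We view edges as two-element sets, and logarithms have base $2$.
As usual $0<\eps\le1$; for larger $\eps$, run the algorithm with $\eps=1$. By
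convexity, $2^{x}\le 1+x$ for $x\in[0,1]$.

A \emph{(fractional) orientation} splits every edge $\{u,v\}$ into shares
$g(u\to v),\,g(v\to u)\ge0$ that sum to $1$. The \emph{out-degree} $g(u)$ is the
sum of $g(u\to v)$ over the neighbours $v$ of $u$.

In CONGEST, the vertices work in synchronous rounds and may send $O(\log n)$
bits over each edge per round. In LOCAL, messages have any size. Local
computation is free in both. As in~\cite{CHR}, all vertices know $n$ and $\eps$.

\subsection{Local density}

\begin{definition}[\cite{DCS}]\label{def:density}
For disjoint $B,X\subseteq V$, let $\hat E_B(X)$ be the set of edges that meet
$X$ and are contained in $B\cup X$. Put $B_0=\emptyset$. While $B_{i-1}\ne V$,
let $S_i$ be a non-empty set $X\subseteq V\setminus B_{i-1}$ that maximises
$|\hat E_{B_{i-1}}(X)|/|X|$, let $\rho_i$ be this maximum, and put
$B_i=B_{i-1}\cup S_i$. The \emph{local density} of $v\in S_i$ is
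$\rho^*(v)=\rho_i$.
\end{definition}

\noindent Our proofs hold for any choice of the maximisers.

\begin{problem}\label{prob}
Given $(G,\eps)$, compute an orientation such that
$(1+\eps)^{-1}\rho^*(v)\le g(v)\le(1+\eps)\rho^*(v)$ for all $v\in V$. Each
vertex must learn the shares of its incident edges.
\end{problem}

An isolated vertex lies in no $S_i$ with $\rho_i>0$, as removing it would
increase the ratio. So its local density and its out-degree are both $0$, and
deleting it affects no other vertex. From now on $G$ has no isolated vertices.

\subsection{Related work}

\subparagraph{The earlier proof.}
An orientation is \emph{$\eta$-fair} if $g(u)\le(1+\eta)g(v)$ whenever
$g(u\to v)>0$; see~\cite{SW,Chekuri}. For $\eta=0$ these are Hajek's balanced
assignments~\cite{Hajek}. The proof in~\cite{CHR} has three stages. First, the
out-degrees of $0$-fair orientations are identified with $\rho^*$, through a
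quadratic program from~\cite{DCS}. Second, an argument on growing level sets
shows that $\eta$-fair orientations approximate $\rho^*$. Third, an $\eta$-fair
orientation is built level by level, in three nested loops that alternate
between two repair procedures. One of these calls the blocking-flow algorithm of
Haeupler, Hershkowitz and Saranurak~\cite{HHS}. We know of no other proof of the
theorem. Ours needs neither fair orientations nor flows. The exponential weights
in Section~\ref{sec:concept} can be seen as a smooth form of the level-set
argument.

\subparagraph{Proportional allocation.}
Our algorithm adapts the fractional $b$-matching algorithm of Agrawal,
Zadimoghaddam and Mirrokni~\cite{AZM}. The proportional split, the up-or-down
update, and the observation that a vertex's own move decides the direction in
which its load changes all appear there (\cite[Lemma~1]{AZM}; see
also~\cite{LMRS}). In that setting each vertex has a fixed capacity, which its
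load may never approach, and the guarantee concerns the total size of the
matching. We replace the capacity by a target that moves with the height. Then
every vertex gets close to its target, and the target reveals its local density.

\subparagraph{Other related ideas.}
Anantharam and Salez~\cite{AS} smooth the fairness condition to obtain a
contraction, at a rate that depends on the maximum degree. Our equation
$g=2^{\alpha h}$ is an entropic smoothing, of the kind used in unbalanced optimal
transport~\cite{CPSV}. Su and Vu~\cite{SV} apply multiplicative weights to the
global density problems in CONGEST. Chan and Xue~\cite{CX} obtain multiplicative
approximations of $\rho^*$ from convergence results for proportional response in
Fisher markets. Lemma~\ref{lem:count} combines folklore properties of the sets
$S_i$ (see~\cite{CX}) with the integration over thresholds used by
Charikar~\cite{Charikar}. We prove everything that we use.

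\section{Results and organisation}

All our results rest on the following definition.

\begin{definition}\label{def:heights}
A \emph{height function} $h\colon V\to\mathbb R$ induces the orientation
\[
g(u\to v)=\frac{2^{h(v)}}{2^{h(u)}+2^{h(v)}}=\frac1{1+2^{h(u)-h(v)}} .
\]
Given a parameter $\alpha\in(0,1]$, the \emph{error} of $u$ is
$r(u)=\log g(u)-\alpha h(u)$.
\end{definition}

\subsection*{3.A\quad Conceptual results for local density}

Section~\ref{sec:concept} shows that small errors suffice.

\begin{restatable}{theorem}{thmstatic}\label{thm:static}
Let $0<\delta<1$ and $\alpha=\delta^2/\log n$. If a height function has
$|r(u)|\le3\delta$ for all $u\in V$, then
$2^{-8\delta}\rho^*(v)\le g(v)\le2^{8\delta}\rho^*(v)$ for all $v\in V$.
\end{restatable}

\subsection*{3.B\quad Results in CONGEST}

Section~\ref{sec:congest} computes such heights.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
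A deterministic CONGEST algorithm solves Problem~\ref{prob} in
$\lceil512\,\eps^{-3}\log^2 n\rceil$ rounds. In each round, each vertex
broadcasts one bit to its neighbours.
\end{restatable}

\noindent This is within the bound~\eqref{eq:old} whatever the cost of a blocking
flow, so it implies the theorem of~\cite{CHR}.

\subsection*{3.C\quad Further consequences}

Section~\ref{sec:further} derives two corollaries of the analysis. Neither is
needed for Theorem~\ref{thm:main}.

\begin{restatable}{corollary}{corfast}\label{cor:fast}
Problem~\ref{prob} can be solved deterministically, with one-bit messages, in
$O(\eps^{-2}\log n\cdot\log(2\eps^{-1}\log n))$ rounds.
\end{restatable}

\noindent It is asked in~\cite{CHR} whether $O(\eps^{-2}\log^2 n)$ rounds is
tight in LOCAL. Corollary~\ref{cor:fast} improves on that bound whenever
$\eps^{-1}=n^{o(1)}$.

\begin{restatable}{corollary}{corfair}\label{cor:fair}
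For $0<\eta\le1$, an $\eta$-fair orientation can be computed deterministically,
with one-bit messages, in
$O(\eta^{-1}\log(n/\eta)\cdot\log(2\eta^{-1}\log n))$ rounds.
\end{restatable}

\section{Conceptual results for local density}\label{sec:concept}

We first turn Definition~\ref{def:density} into two inequalities.

\begin{lemma}\label{lem:count}
Let $U=V\setminus B_{i-1}$ and $W=B_i$. For every $w\colon V\to[0,\infty)$,
\[
\textup{(a)}\ \sum_{e\in E:\ e\cap U\ne\emptyset}\ \min_{u\in e\cap U}w(u)
   \le\rho_i\sum_{u\in U}w(u),
\qquad
\textup{(b)}\ \sum_{e\in E:\ e\subseteq W}\ \max_{u\in e}w(u)
   \ge\rho_i\sum_{u\in W}w(u).
\]
\end{lemma}

\begin{proof}
Each of the four sums equals the integral, over $t>0$, of the same sum with $w$
replaced by the indicator of $\{u: w(u)>t\}$. So we may assume that $w$ is the
indicator of a set $X$, with $X\subseteq U$ in (a) and $X\subseteq W$ in (b).

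Now (a) reads $|\hat E_{B_{i-1}}(X)|\le\rho_i|X|$, which holds by the definition
of $\rho_i$.

For (b), we must show that at least $\rho_i|X|$ edges inside $B_i$ meet $X$. The
sets $E_j=\hat E_{B_{j-1}}(S_j)$ with $j\le i$ partition the edges inside $B_i$,
and $|E_j|=\rho_j|S_j|$. We have $\rho_{j+1}\le\rho_j$, because
\[
\rho_j|S_j|+\rho_{j+1}|S_{j+1}|=|\hat E_{B_{j-1}}(S_j\cup S_{j+1})|
\le\rho_j(|S_j|+|S_{j+1}|).
\]
The edges of $E_j$ that miss $S_j\cap X$ form the set
$\hat E_{B_{j-1}}(S_j\setminus X)$, so there are at most $\rho_j|S_j\setminus X|$
of them. Hence at least $\rho_j|S_j\cap X|\ge\rho_i|S_j\cap X|$ edges of $E_j$
meet $X$. Summing over $j\le i$ gives (b).
\end{proof}

Next, measured by the weights $2^{\pm\delta h}$, each edge behaves almost as if
it belonged entirely to its lower endpoint.

\begin{lemma}\label{lem:edge}
Let $h$ be a height function, $0<\delta<1$, $w=2^{\delta h}$ and
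$z=2^{-\delta h}$. For every edge $\{u,v\}$,
\begin{align*}
g(u\to v)\,w(u)+g(v\to u)\,w(v)&\le2^{\delta}\min\{w(u),w(v)\},\\
g(u\to v)\,z(u)+g(v\to u)\,z(v)&\ge2^{-\delta}\max\{z(u),z(v)\}.
\end{align*}
\end{lemma}

\begin{proof}
By Definition~\ref{def:heights},
\[
g(u\to v)\,2^{h(u)}+g(v\to u)\,2^{h(v)}
=\frac{2\cdot2^{h(u)}\,2^{h(v)}}{2^{h(u)}+2^{h(v)}}
\le2\min\{2^{h(u)},2^{h(v)}\}.
\]
The left side is a convex combination. Apply Jensen's inequality to it, once
with the concave increasing function $x^{\delta}$ and once with the convex
decreasing function $x^{-\delta}$.
\end{proof}

\thmstatic*

\begin{proof}
Let $v\in S_i$, and take $U,W,w,z$ as in the two lemmas. Note that $v$ lies in
both $U$ and $W$. Put $\theta=\delta/\log n\in(0,1)$. Then $n^\theta=2^\delta$
and $2^{\alpha h}=w^\theta=z^{-\theta}$. So the hypothesis says that, at every
vertex,
\begin{equation}\label{eq:target}
g\text{ is within a factor }2^{3\delta}\text{ of }w^{\theta}=z^{-\theta}.
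\end{equation}
Write $\avg_X$ for the average over a vertex set $X$, and let
$\bar w=\avg_U(w)$ and $\bar z=\avg_W(z)$. Both are positive.

\medskip\noindent\textbf{The upper bound.}
Expand $\sum_{u\in U}w(u)g(u)$ edge by edge. An edge $e\subseteq U$ contributes
at most $2^\delta\min_{u\in e}w(u)$, by Lemma~\ref{lem:edge}. An edge with a
single endpoint $u$ in $U$ contributes at most $w(u)$. So
Lemma~\ref{lem:count}(a) gives $\avg_U(wg)\le2^\delta\rho_i\bar w$. By convexity
of $x^{1+\theta}$ and by~\eqref{eq:target},
\[
\bar w^{1+\theta}\le\avg_U(w^{1+\theta})\le2^{3\delta}\avg_U(wg)
\le2^{4\delta}\rho_i\,\bar w .
\]
Thus $\bar w^\theta\le2^{4\delta}\rho_i$. Since $w(v)\le n\bar w$, we get
\[
g(v)\le2^{3\delta}(n\bar w)^\theta=2^{4\delta}\bar w^\theta\le2^{8\delta}\rho_i .
\]

\noindent\textbf{The lower bound.}
Expand $\sum_{u\in W}z(u)g(u)$ edge by edge. An edge $e\subseteq W$ contributes
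at least $2^{-\delta}\max_{u\in e}z(u)$, by Lemma~\ref{lem:edge}. Every other
edge contributes at least $0$. So Lemma~\ref{lem:count}(b), applied to $z$, gives
$\avg_W(zg)\ge2^{-\delta}\rho_i\bar z$. By concavity of $x^{1-\theta}$ and
by~\eqref{eq:target},
\[
\bar z^{1-\theta}\ge\avg_W(z^{1-\theta})\ge2^{-3\delta}\avg_W(zg)
\ge2^{-4\delta}\rho_i\,\bar z .
\]
Thus $\bar z^{-\theta}\ge2^{-4\delta}\rho_i$. Since $z(v)\le n\bar z$, we get
\[
g(v)\ge2^{-3\delta}(n\bar z)^{-\theta}=2^{-4\delta}\bar z^{-\theta}
\ge2^{-8\delta}\rho_i .\qedhere
\]
\end{proof}

\section{Results in CONGEST}\label{sec:congest}

\subsection{Algorithm definition}

\begin{definition}
For $\sigma>0$, a \emph{$\sigma$-step} updates all heights simultaneously:
\[
h(u)\gets\begin{cases}
h(u)+\sigma&\text{if }r(u)>0,\\
h(u)-\sigma&\text{if }r(u)\le0.
\end{cases}
\]
\end{definition}

\begin{algo}\label{alg}
Let $\delta=\eps/8$ and $\alpha=\delta^2/\log n$. Start from $h\equiv0$, perform
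$T=\lceil\delta^{-3}\log^2n\rceil$ many $\delta$-steps, and output the
orientation induced by $h$.
\end{algo}

A vertex $u$ that knows its own height and those of its neighbours can compute
its shares and $r(u)$. It has this knowledge at the start, and keeps it if every
vertex announces the direction of each move. So a step costs one round of
one-bit broadcasts. We will show that the algorithm maintains the following.

\begin{invariant}\label{inv}
After $t$ steps, $|r(u)|\le\max\{\log n-t\alpha\delta,\ 3\delta\}$ for all
$u\in V$.
\end{invariant}

\subsection{Proving correctness}

\begin{lemma}\label{lem:step}
Let $\alpha\in(0,1]$, and let $r$ and $r'$ be the errors before and after a
$\sigma$-step. Then $|r'(u)|\le\max\{|r(u)|-\alpha\sigma,\ 3\sigma\}$ for all
$u\in V$.
\end{lemma}

\begin{proof}
Suppose that $r(u)>0$, so that $u$ moves up. For each neighbour $v$, the
difference $h(u)-h(v)$ grows by $0$ or by $2\sigma$. So each share
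$1/(1+2^{h(u)-h(v)})$ is multiplied by a factor in $[2^{-2\sigma},1]$, and hence
so is their sum $g(u)$. Meanwhile $\alpha h(u)$ grows by $\alpha\sigma\le\sigma$.
Therefore
\[
-3\sigma\le r(u)-3\sigma\le r'(u)\le r(u)-\alpha\sigma .
\]
If $r(u)\le0$, then $u$ moves down, the factors lie in $[1,2^{2\sigma}]$, and in
the same way $r(u)+\alpha\sigma\le r'(u)\le r(u)+3\sigma\le3\sigma$.
\end{proof}

\thmmain*

\begin{proof}
Run Algorithm~\ref{alg}. At the start $g(u)=\deg(u)/2\in[1/2,n]$ and $h(u)=0$, so
$|r(u)|\le\log n$. Invariant~\ref{inv} now follows from Lemma~\ref{lem:step} by
induction on $t$. As $T\alpha\delta\ge\log n$, the final heights have
$|r(u)|\le3\delta$ for all $u$. By Theorem~\ref{thm:static}, every $g(v)$ is
within a factor $2^{8\delta}=2^\eps\le1+\eps$ of $\rho^*(v)$.
\end{proof}

\subparagraph{Numerical precision.}
Every height is $\delta$ times an integer in $[-T,T]$. The two endpoints of an
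edge know both their integers, and these specify the shares exactly. The sign
test need not be exact either. Since $\alpha\le1/2$, a step changes $r(u)$ by at
most $5\delta/2$. So if $|r(u)|\le\delta/2$, then either move leaves
$|r'(u)|\le3\delta$, and it suffices to evaluate $r(u)$ to within $\delta/2$.

\section{Further consequences}\label{sec:further}

Large errors are removed faster by large steps. We use the familiar scaling
technique from auction algorithms~\cite{Bertsekas}.

\begin{lemma}\label{lem:scaling}
For any $\alpha,\delta\in(0,1]$, heights with $|r(u)|\le3\delta$ for all $u$ can
be computed in $O(\alpha^{-1}\log(2\delta^{-1}\log n))$ rounds of one-bit
broadcasts.
\end{lemma}

\begin{proof}
Let $J=\lceil\log(\delta^{-1}\log n)\rceil$ and start from $h\equiv0$. For
$\sigma=2^J\delta,2^{J-1}\delta,\dots,\delta$ in turn, run a phase of
$\lceil3/\alpha\rceil$ many $\sigma$-steps. By Lemma~\ref{lem:step}, a phase that
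starts with $|r|\le6\sigma$ ends with $|r|\le3\sigma$, which is the starting
condition of the next phase. The first phase starts with
$|r|\le\log n\le2^J\delta$.
\end{proof}

\corfast*

\begin{proof}
Combine Lemma~\ref{lem:scaling} and Theorem~\ref{thm:static}, with
$\delta=\eps/8$ and $\alpha=\delta^2/\log n$.
\end{proof}

\corfair*

\begin{proof}
Put $\delta=\eta/9$, $K=\log(8n/\delta)$ and $\alpha=\delta/K$, and apply
Lemma~\ref{lem:scaling}. A vertex $u_0$ of minimum height has $g(u_0)\ge1/2$. So
every vertex $u$ has
$g(u)\ge2^{\alpha h(u_0)-3\delta}\ge2^{-6\delta}g(u_0)\ge1/4$.

On each edge with $h(u)>h(v)+K$, reset $g(u\to v)$ to $0$ and $g(v\to u)$ to $1$.
Each out-degree $g(u)$ changes by at most $n2^{-K}=\delta/8\le\delta g(u)/2$, and
so by a factor in $[1-\delta/2,1+\delta/2]\subseteq[2^{-\delta},2^\delta]$. The
new out-degrees are thus within a factor $2^{4\delta}$ of $2^{\alpha h}$. If now
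$g(u\to v)>0$, then $h(u)\le h(v)+K$, and hence
$g(u)\le2^{8\delta+\alpha K}g(v)=2^\eta g(v)\le(1+\eta)g(v)$.
\end{proof}

\end{document}
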